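# Exactly quantized chiral displacement in interacting fermionic wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean chiral displacement of an injected particle measures the winding number of a free chiral wire, but interactions spoil its quantization. We prove that another displacement stays quantized at any interaction strength. The result covers gapped chiral wires, clean or disordered, whose density interactions obey a sign rule. These include the Su-Schrieffer-Heeger (SSH) chain with on-site and inter-sublattice repulsion. Such wires have an integer many-body winding number, which escapes the usual reduction to $\mathbb Z_4$. Reversing a staggered field never closes their gap. A reversal of duration $T$, started from a product state, moves this integer number of particles across a bulk cut, with an error $O(1/T)$ that is uniform in the size of the wire.

---

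A free one-dimensional insulator with chiral operator $\Gamma$ is labelled by an integer. In terms of the zero-frequency Green's function $g(k)$ it reads [1]

$$
\gamma=\mathrm{tr}\int\frac{dk}{4\pi i}\,\Gamma g^{-1}\partial_k g. \tag{1}
$$

It can be measured in the bulk through the mean chiral displacement (MCD) of a single particle [2]. Haller, Massignan and Rizzi [3] extended this idea to a particle injected into a half-filled wire. They derived the quantization of the MCD for a non-interacting Fermi sea. For two interacting SSH models they found numerically that its one-body part approximates $\gamma$.

Later work has treated the MCD of a few interacting particles [4] and static markers built from one-body data [5]. Such data have limits, since the Green's function invariant can miss a change of the many-body phase [6]. On the rigorous side, Tasaki constructed a $\mathbb Z_2$ index for interacting SSH chains [7]. No integer can label the phases for *all* symmetric interactions, because these reduce the classification to $\mathbb Z_4$ [1,8].

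In this work we show that a sign rule, obeyed by both models of Ref. [3] at every repulsion, preserves the full integer. We also show that this integer is measured by counting particles after a sweep of a staggered field. The sweep is a Thouless pump [9], and for free fermions its link to $\gamma$ follows from the known interpretation of the winding as a polarization [10]. With interactions the difficulty is that the gap may close during a pump, as has been observed in experiment [11]. We prove that along this sweep it cannot.

Our starting point is the fermionic Lee–Yang theorem of Rayudu, Misawa, Zhao and Takahashi [12], who obtained a gap of at least $|m|/8$ in a field $m$. Related bounds hold for spins [13]. All of these vanish at $m=0$, which is exactly where the sweep crosses the wire under study. We obtain a bound that stays positive there.

*Chiral displacement as a quantized marker.—* Consider a ring with an even number $L$ of cells. Each mode $i$ has a sign $\Gamma_i=\pm1$, and both signs occur equally often in each cell. We take

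$$
H=H_0+H_{\rm int}=\sum_{i,j}h_{ij}c_i^\dagger c_j+\sum_{i<j}V_{ij}\left(n_i-\tfrac12\right)\left(n_j-\tfrac12\right),
$$

$$
\Gamma h\Gamma=-h,\qquad \Gamma_i\Gamma_jV_{ij}\le0. \tag{2}
$$

The sign rule in Eq. (2) says that modes of opposite sign repel and modes of equal sign attract. The couplings have finite range and are bounded uniformly in $L$. Otherwise they are arbitrary: $h$ may be complex, $V$ may be large, and both may vary from site to site.

Define

$$
\sigma_i=\Gamma_i(2n_i-1),\qquad \Sigma=\tfrac12\sum_i\sigma_i ,
$$

and let $|\pm\rangle$ be the two product states with all $\sigma_i=\pm1$.

We also fix a set of *counted* modes, for example all modes or all spin-up modes. Hopping must not leave this set, and it must contain both signs equally often in each cell. The twisted Hamiltonian $H_\phi$ is obtained by multiplying the counted hoppings that cross a chosen cut from left to right by $e^{-i\phi}$, and their adjoints by $e^{i\phi}$. Gaps always refer to the whole Fock space.

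**Theorem 1 (many-body winding number).** *Suppose that $H_\phi$ has a unique ground state $\psi_\phi$ for every $\phi$. Then the amplitudes $a_\pm(\phi)=\langle\pm|\psi_\phi\rangle$ never vanish, so that*

$$
\nu=\frac1{2\pi i}\int_0^{2\pi}d\phi\;\partial_\phi\ln\frac{a_-(\phi)}{a_+(\phi)} \tag{3}
$$

*is an integer. It is constant along every continuous path of Hamiltonians (2) on which the hypothesis holds. The many-body Zak phase is $\pi\nu$ modulo $2\pi$. For a free, translation-invariant wire, $\nu$ is the winding number (1) of the counted modes.*

In particular, interactions obeying the sign rule cannot connect two free wires of different winding without a level crossing. This holds even if the windings differ by four.

**Theorem 2 (gap in a staggered field).** *For every Hamiltonian (2) and every real $m$, the gap of $H-m\Sigma$ is at least $|m|$. If $H$ has a unique ground state $\psi$, with energy $E_0$, then*

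$$
\mathrm{gap}(H-m\Sigma)\ \ge\ \sqrt{m^2+r^2},\qquad
\frac1r=\max_i\sum_j\int_0^\infty d\tau\,|S_{ij}(\tau)|^{1/2}, \tag{4}
$$

*where $S_{ij}(\tau)=\langle\psi|\sigma_i e^{-\tau(H-E_0)}\sigma_j|\psi\rangle$. If the gap of $H$ is at least $\Delta>0$, then $r\ge r_0>0$, where $r_0$ depends only on $\Delta$, the cell size, and the range and strength of the couplings.*

The form of Eq. (4) is exact for free fermions, with the gap of $H$ in place of $r$.

We now describe the measurement. Fix any $m_0>0$, start from $|-\rangle$, and evolve for a time $T$ with

$$
\mathcal H(s)=f(s)H_0+H_{\rm int}-m(s)\Sigma,\qquad s=t/T. \tag{5}
$$

The functions $f$ and $m$ are smooth and constant near $s=0$ and $s=1$. They describe three stages:

1. At $m=-m_0$, the hopping is switched on, with $f$ going from $0$ to $1$.
2. At $f=1$, the field is swept monotonically from $-m_0$ to $m_0$.
3. At $m=m_0$, the hopping is switched off.

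Let $D(T)$ be the mean net number of counted particles that cross the cut to the right. The protocol may also be run on the open chain obtained by severing the ring opposite to the cut. There $D(T)$ is simply the change of the counted population of the right half.

**Theorem 3 (quantized displacement).** *Suppose that $H_\phi$ has a unique ground state and a gap at least $\Delta>0$, for all $\phi$ and uniformly in $L$. Then there are constants $C,v,c>0$, independent of $L$ and $T\ge1$, such that both on the ring and on the open chain*

$$
|D(T)-\nu|\ \le\ \frac CT+Ce^{vT-cL}. \tag{6}
$$

The hypothesis concerns only the wire to be characterized, and it is the usual gap condition with twisted boundaries [9]. Nothing is assumed about the Hamiltonians met during the sweep, about edge states, or about quasiparticles. The proofs are in the Appendix.

*Model: Interacting SSH chains.—* The wire of Ref. [3] has sublattices $A,B$, spin $1/2$, intra-cell hopping $J$ and inter-cell hopping $J'$. It has an on-site interaction $U_\perp$, and an interaction $U_\parallel$ between equal spins on the two sites of a cell.

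Assign $\Gamma=+1$ to $A{\uparrow}$ and $B{\downarrow}$, and $\Gamma=-1$ to $B{\uparrow}$ and $A{\downarrow}$. Then Eq. (2) holds for all $U_\perp,U_\parallel\ge0$. The states $|\pm\rangle$ are the two Néel states, and $\Sigma$ couples to a staggered magnetic field. We count the spin-up particles.

Two limits can be evaluated for all interactions at which the ground state is unique.

- If $J'=0$, nothing depends on $\phi$, so $\nu=0$.
- If $J=0$, then $H_\phi=e^{-i\phi n}He^{i\phi n}$, where $n$ is the occupation of the $A{\uparrow}$ mode just right of the cut. Hence $a_-/a_+\propto e^{i\phi}$ and $\nu=1$.

By Theorem 1, these values hold throughout the gapped regions connected to the two limits.

*The non-interacting case.—* For free wires, $\nu$ is the integer measured by the MCD. The following sum rule suggests why the two separate once interactions are present.

Let $\mathcal P(\lambda)$ be the polarization, that is, the Zak phase divided by $2\pi$, of the normalized states $e^{\lambda\Sigma/2}\psi_\phi$. Appendix D shows that

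$$
\mathcal P(\infty)-\mathcal P(-\infty)=\nu \tag{7}
$$

at any interaction strength. For free fermions, $\mathcal P(\lambda)=\mathcal P(0)+\frac\nu2\tanh\lambda$.

The slope $\mathcal P'(0)$ is the ring analogue of the covariance between $\Sigma$ and the dipole moment. When all modes are counted, this covariance is what the MCD records just after injection. For free fermions the slope fixes the total change, whereas with interactions only the total change is protected. This interpretation is not used in the proofs.

*The short-ranged case.—* For $U_\parallel=0$ the failure of the MCD can be seen exactly. At $J=0$ one has $\gamma=2$ for every $U_\perp$ [1]. Yet the one-body MCD of Ref. [3], $\Delta\mathcal C_d=\sum_x x\,\mathrm{tr}(G^\dagger\Gamma G)$ with $\Gamma=\pm1$ on $A/B$, obeys

$$
\frac{\Delta\mathcal C_d(t)}{\Delta\mathcal C_d|_{U_\perp=0}}=\frac{1+\kappa^2}{2}-\frac{1-\kappa^2}{2}\cos 2J't,\qquad
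\kappa=\frac{4|J'|}{\sqrt{U_\perp^2+16J'^2}}. \tag{8}
$$

Its time average is $3/4$ of the free value at $U_\perp=4|J'|$, and tends to $1/2$ of it at strong coupling. In the same wire, $D(T)$ converges to $1$ at every $U_\perp\ge0$.

*The long-ranged case.—* For $U_\perp=0$ the spins decouple, so we keep one chain and count all its particles. The simulations of Ref. [3] find a topological region connected to $J=0$, in which the full MCD is not quantized. They also find a trivial region and a symmetry-broken region. Wherever the first two are gapped in the sense of Theorem 3, the displacement converges to exactly $1$ and $0$. In the symmetry-broken region the hypothesis fails, but Theorem 2 still confines the gap closing to the single point $m=0$ of the sweep.

*Experimental blueprint.—* In the setup proposed in Ref. [3], two internal states play the role of the sublattices and are coupled by radio-frequency and Raman fields. A common detuning of these fields produces the term $m\Sigma$, and $|-\rangle$ is a spin-polarized band insulator. The protocol then consists of switching on the couplings, chirping the detuning through resonance, switching them off, and counting the atoms on one side of a line. It requires neither a separately prepared correlated ground state nor a measurement of Green's functions.

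*Conclusions.—* Gapped wires obeying Eq. (2) have an integer invariant at any interaction strength, and a density measurement determines it with the error bound (6). The price is a slow sweep in place of a sudden injection. A restriction such as the sign rule is unavoidable, in view of the $\mathbb Z_4$ reduction. We have not located the phase boundaries of specific models, and we do not claim that $\nu$ equals Eq. (1) at strong coupling. Theorem 2 holds on lattices of any dimension, which suggests looking for similar markers of three-dimensional chiral insulators.

---

## APPENDIX

Section A establishes the Lee–Yang property and defines the invariant. Section B proves Theorem 2, and Section C proves Theorem 3. Section D treats free wires, the sum rule and the Hubbard dimer.

Let $M$ be the number of modes, which is even. Put $d_i=(1-\sigma_i)/2$ and $N_d=\sum_i d_i=M/2-\Sigma$. The sign rule means that

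$$
H_{\rm int}=-\sum_{i<j}K_{ij}\sigma_i\sigma_j,\qquad K_{ij}\ge0 .
$$

The antiunitary map $\widehat\Gamma:c_i\mapsto\Gamma_ic_i^\dagger$ leaves $H$ invariant, reverses every $\sigma_i$, and exchanges $|\pm\rangle$ up to phases. Each $H_\phi$ is again of the form (2).

We use Hurwitz's theorem in the following form: a locally uniform limit of zero-free holomorphic functions on a connected domain is either zero-free or identically zero.

### A: Lee–Yang property and the many-body winding number

The first lemma is a version of the theorem of Ref. [12]. We include a proof of the form we need. It combines the indefinite quadratic form used for sign-free simulations [14] with the Trotter method of Asano and of Suzuki and Fisher [15].

**Lemma 1.** *For $m\ge0$, $\epsilon>0$ and $p\ge1$, the polynomial*

$$
P(z)=\mathrm{Tr}\prod_{k=1}^p\Big[e^{-\epsilon(H+mN_d)}\prod_i z_{ik}^{d_i}\Big] \tag{S.1}
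$$

*has no zero with all $|z_{ik}|<1$.*

*Proof.* Note first that $P(0)=\langle+|e^{-\epsilon(H+mN_d)}|+\rangle^p>0$.

Take $m=0$ and $H_{\rm int}=0$. If no $z_{ik}$ vanishes, then $P$ is a nonzero multiple of

$$
\det\Big(1+\prod_ke^{-\epsilon h}D_k\Big),\qquad D_k=\mathrm{diag}\big(z_{ik}^{-\Gamma_i}\big).
$$

The matrix $e^{-\epsilon h}$ preserves the form $v^\dagger\Gamma v$, because $\Gamma h\Gamma=-h$. Each $D_k$ strictly increases this form for $v\ne0$. The product therefore cannot have the eigenvalue $-1$.

Any zeros of $P$ thus lie in the coordinate hyperplanes. The zero set of a holomorphic function has pure codimension one, so if it were nonempty it would contain an entire coordinate hyperplane of the polydisc. This contradicts $P(0)>0$.

Next insert $e^{\epsilon K\sigma_i\sigma_j}$, with $K\ge0$, into one time slice. Call the two variables concerned $z$ and $w$. Since $\sigma_i=(-1)^{d_i}$, the polynomial becomes

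$$
\cosh(\epsilon K)\,P(z,w)+\sinh(\epsilon K)\,P(-z,-w). \tag{S.2}
$$

As $P$ is affine in $z$ and zero-free, $P(z,w)/P(-z,w)=(1+y)/(1-y)$ for some $|y|<1$. This ratio has positive real part, and so does $P(-z,w)/P(-z,-w)$. Their product is never a negative real number, so (S.2) is zero-free. We can insert all of $e^{-\epsilon H_{\rm int}}$ into every slice in this way.

Finally, split each slice into $q$ steps $e^{-\epsilon H_0/q}e^{-\epsilon H_{\rm int}/q}$. Set the variables of each step to $e^{-\epsilon m/q}(1-q^{-2})$, and multiply those of the last step by $z_{ik}$. These zero-free polynomials converge to (S.1) as $q\to\infty$, and Hurwitz's theorem applies. ∎

**Corollary.** *If $H-m\Sigma$ has a unique ground state $\chi$, then $\langle+|\chi\rangle\ne0$ for $m\ge0$, and $\langle-|\chi\rangle\ne0$ for $m\le0$.*

*Proof.* For $m\ge0$, take $p=1$ and all variables equal to $z$. Divide (S.1) by its value at $z=1$ and let $\epsilon\to\infty$. The limit $\langle\chi|z^{N_d}|\chi\rangle$ equals $1$ at $z=1$, so it is zero-free in the unit disc. Its value at $z=0$ is $|\langle+|\chi\rangle|^2$. For $m\le0$, apply $\widehat\Gamma$. ∎

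*Proof of Theorem 1.* By the Corollary, $a_-/a_+$ is smooth, periodic and nonzero. It is independent of the phase of $\psi_\phi$ and depends continuously on the couplings. Its winding is therefore an integer that is constant along admissible paths.

Let $\psi^\pm_\phi$ be the ground state with its phase fixed by $\langle\pm|\psi^\pm_\phi\rangle>0$, and put $\mathcal A^\pm=i\langle\psi^\pm_\phi|\partial_\phi\psi^\pm_\phi\rangle$. Then $\mathcal A^--\mathcal A^+=\partial_\phi\arg(a_-/a_+)$, so

$$
\oint(\mathcal A^--\mathcal A^+)\,d\phi=2\pi\nu. \tag{S.3}
$$

The map $\widehat\Gamma$ sends $\psi^-_\phi$ to $\psi^+_\phi$ up to a constant phase. Being antiunitary, it gives $\mathcal A^+=-\mathcal A^-$. Hence the Zak phase is $\oint\mathcal A^-d\phi=\pi\nu$. The free case is treated in Section D. ∎

### B: Gap along the sweep

We first turn the decay of correlations into a zero-free interval around zero field, and then turn this interval into a gap. The second step follows the idea of Penrose and Lebowitz [16], as do the field-induced gap bounds mentioned above [12,13]. For the planar Ising model, the distance to the first zero is compared with the mass gap in Ref. [17].

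#### B.1: A zero-free interval

**Lemma 2.** *Let $Z(u)$ be a real polynomial, affine in each variable $u_a$, with $Z(0)\neq0$ and with no zero when all $\mathrm{Im}\,u_a>0$. At real points where $Z\ne0$, define*

$$
B_{ab}=-\partial_a\partial_b\ln|Z|,\qquad \mathcal N=\max_a\sum_b\sqrt{B_{ab}} .
$$

*Then $Z(u,\dots,u)\ne0$ for real $|u|<1/\mathcal N(0)$.*

*Proof.* Brändén's theorem [18] states that such polynomials satisfy $\partial_aZ\,\partial_bZ-Z\,\partial_a\partial_bZ\ge0$ at all real points. Thus $B_{ab}\ge0$. With $G_a=\partial_a\ln|Z|$, affinity also gives $B_{aa}=G_a^2$.

We now take the discriminant of this inequality, as in Ref. [19]. Shifting $u_c$ by $x$ multiplies $Z$ by $1+xG_c$. It therefore replaces $B_{ab}$ by

$$
B_{ab}+y\,\partial_cB_{ab}+y^2B_{ac}B_{bc},\qquad y=\frac{x}{1+xG_c}.
$$

This holds for all $a,b,c$, distinct or not. The expression is nonnegative, and $y$ takes every real value with at most one exception. Hence

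$$
|\partial_cB_{ab}|\le2\sqrt{B_{ab}B_{ac}B_{bc}}. \tag{S.4}
$$

Follow the diagonal $u_a=u\ge0$ up to the first zero of $Z$. Apply (S.4) to $\sqrt{B_{ab}+\eta}$, integrate, and let $\eta\downarrow0$. This gives

$$
\sqrt{B_{ab}(u)}\le\sqrt{B_{ab}(0)}+\int_0^u du'\sum_c\sqrt{B_{ac}(u')B_{cb}(u')} .
$$

Summing over $b$ yields $\mathcal N(u)\le\mathcal N(0)+\int_0^u\mathcal N^2$. Consequently

$$
\mathcal N(u)\le\frac{\mathcal N(0)}{1-u\,\mathcal N(0)}\qquad\text{for }u<1/\mathcal N(0).
$$

Since $|G_a|\le\mathcal N$, the derivative of $\ln|Z|$ stays bounded, and no zero is reached. Negative $u$ is treated in the same way. ∎

We apply the lemma to

$$
Z(u)=\mathrm{Tr}\prod_{k=1}^p\Big[e^{-\epsilon H}\prod_i(1+iu_{ik}\sigma_i)\Big]. \tag{S.5}
$$

The symmetry $\widehat\Gamma$ makes its coefficients real. Moreover,

$$
1+iu\sigma_i=(1+iu)z^{d_i},\qquad z=\frac{1-iu}{1+iu}.
$$

Lemma 1 thus excludes zeros with all $\mathrm{Im}\,u_{ik}<0$. By complex conjugation it also excludes those with all $\mathrm{Im}\,u_{ik}>0$.

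Assume that $H$ has a unique ground state, with gap $\Delta$. Shift its energy to $E_0=0$ and put $\beta=p\epsilon$. By symmetry, $\sigma_i$ has zero mean in the ground state and in the thermal state. At $u=0$ we therefore have $B_{aa}=0$. For $a\ne b$,

$$
B_{ab}=\frac{\mathrm{Tr}\big(e^{-(\beta-\tau)H}\sigma_ie^{-\tau H}\sigma_j\big)}{\mathrm{Tr}\,e^{-\beta H}}
\le|S_{ij}(\tau)|+|S_{ij}(\beta-\tau)|+2^Me^{-\beta\Delta},
$$

where $\tau$ is the time separation of the two slices. The inequality follows by splitting each exponential into its ground-state and excited parts.

For all sufficiently large $p$, at fixed $M$ and $\epsilon$, this gives

$$
\mathcal N(0)\le\rho_\epsilon:=1+2\max_i\sum_j\sum_{k\ge0}|S_{ij}(k\epsilon)|^{1/2}.
$$

On the diagonal, $z=e^{-2i\arctan u}$. So $P_p(z)=\mathrm{Tr}\,(e^{-\epsilon H}z^{N_d})^p$ has no zero $e^{i\alpha}$ with $|\alpha|<\alpha_0$, where

$$
\alpha_0=2\arctan(1/\rho_\epsilon),\qquad \lim_{\epsilon\to0}\alpha_0/\epsilon=r. \tag{S.6}
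$$

The limit holds because the sums over $k$ are Riemann sums of continuous, exponentially decaying functions. If the ground state of $H$ is degenerate, we set $\alpha_0=r=0$ and take $m>0$ below.

#### B.2: From zeros to the gap

Write $P_p=\mathrm{Tr}\,W(z)^p$, with $W(z)=e^{-\epsilon H/2}z^{N_d}e^{-\epsilon H/2}$. This polynomial is real and has even degree $pM$. By symmetry, its constant and leading coefficients are both $\Lambda^p$, where $\Lambda=\langle+|e^{-\epsilon H}|+\rangle$.

It has no zeros in the open unit disc, so all its zeros lie on the unit circle. Since $P_p(1)>0$, for large $p$ we have

$$
P_p(z)=\Lambda^p\prod_{j=1}^{pM/2}(1-2z\cos\alpha_j+z^2),\qquad \alpha_0\le\alpha_j\le\pi .
$$

Put $b=\cos(\alpha_0/2)$. Define $\zeta(z)$, with $\zeta\simeq b^2z$ near the origin, and real angles $\alpha_j'$ by

$$
\frac{(1+\zeta)^2}{\zeta}=\frac{(1+z)^2}{b^2z},\qquad \cos\frac{\alpha_j'}2=\frac1b\cos\frac{\alpha_j}2. \tag{S.7}
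$$

Then

$$
1-2z\cos\alpha_j+z^2=\frac{b^2z}{\zeta}\,(1-\zeta e^{i\alpha_j'})(1-\zeta e^{-i\alpha_j'}).
$$

All prefactors cancel in $F_p=\ln(P_{2p}/P_p^2)$. Hence $F_p=\sum_{k\ge1}f_k\zeta^k$ for $|\zeta|<1$, with $|f_k|\le4pM/k$.

The matrix $W(0)$ is Hermitian and has rank one. For small complex $z$, one eigenvalue of $W(z)$ is therefore close to $\Lambda$, and all the others are $O(|z|)$. It follows that $F_p=O(|z|^p)$, so $f_k=0$ for $k<p$. Thus

$$
|F_p|\le\frac{4M|\zeta|^p}{1-|\zeta|}. \tag{S.8}
$$

Now take $z=e^{-\epsilon m}$ with $m\ge0$, so that $0<\zeta<1$. The matrix $W$ is positive, with eigenvalues $\Lambda_0\ge\Lambda_1\ge\dots$. Setting $x_j=(\Lambda_j/\Lambda_0)^p\le1$, we find

$$
-F_p=\ln\frac{(\sum_jx_j)^2}{\sum_jx_j^2}\ge\ln(1+x_1).
$$

Comparison with (S.8) as $p\to\infty$ gives $\Lambda_1/\Lambda_0\le\zeta$.

Write $\zeta=e^{-\epsilon\delta}$. Equation (S.7) becomes

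$$
\cosh\frac{\epsilon\delta}2=\frac{\cosh(\epsilon m/2)}{\cos(\alpha_0/2)} .
$$

By (S.6), $\delta\to\sqrt{m^2+r^2}$ as $\epsilon\to0$. In the same limit $W=1-\epsilon(H+mN_d)+O(\epsilon^2)$, so $\epsilon^{-1}\ln(\Lambda_0/\Lambda_1)$ tends to the gap of $H-m\Sigma$. This proves both gap bounds for $m\ge0$. Negative $m$ follows from $\widehat\Gamma$.

#### B.3: Uniformity in the size

Let $\ell_{ij}$ be the distance between the cells of $i$ and $j$. We use the clustering theorem of Nachtergaele and Sims (Theorem 2 of Ref. [20], which also covers even fermionic observables). It gives

$$
|S_{ij}(\tau)|\le Ae^{-\ell_{ij}/\xi}\qquad\text{for }\ell_{ij}\ge1,\quad 0\le\Delta\tau\le2\ell_{ij}/\xi .
$$

Here $A\geq1$ and $\xi$ depend only on $\Delta$, the cell size and the bounds on the couplings.

The gap also gives $|S_{ij}(\tau)|\le e^{-\Delta\tau}$ for all $\tau\geq0$. Together these imply $|S_{ij}(\tau)|\le Ae^{-(\ell_{ij}/\xi+\Delta\tau)/2}$. Therefore

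$$
\frac1r\le\frac{4\sqrt A}{\Delta}\max_i\sum_je^{-\ell_{ij}/4\xi},
$$

which is bounded independently of $L$. This completes the proof of Theorem 2. ∎

### C: Quantization of the displacement

Let $\mathcal H_\phi(s)$ be Eq. (5) with twisted hopping, and let $D_\phi(T)$ be the corresponding displacement. The counted current through the cut is $\partial_\phi\mathcal H_\phi$, so

$$
D_\phi(T)=T\int_0^1ds\,\langle\partial_\phi\mathcal H_\phi\rangle_s .
$$

By Theorem 2, the gap is at least $m_0$ in stages 1 and 3, and at least $r_0$ in stage 2. The ground state $\chi(s,\phi)$ is thus unique and smooth. It equals $|-\rangle$ at $s=0$ and $|+\rangle$ at $s=1$.

*Adiabatic limit.* We use the many-body adiabatic theorem of Monaco and Teufel (Theorem 3.1(b) of Ref. [21], building on Ref. [22]). It applies to smooth families of finite-range, number-conserving Hamiltonians, with uniformly bounded terms and derivatives, that are constant near $s=0$ and uniformly gapped. For a unique ground state and a local, number-conserving observable $O$, it states that

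$$
\langle O\rangle_s=\langle\chi|O|\chi\rangle-\frac2T\,\mathrm{Im}\langle\chi|OR|\partial_s\chi\rangle+O(T^{-2}). \tag{S.9}
$$

Here $R$ is the inverse of $\mathcal H-E$ on the excited states, and $E$ is the ground-state energy. The error is uniform in $s$ and $L$. It is also uniform in $\phi$, since the theorem allows the Hamiltonian to depend on $L$ and $T$ subject to the same bounds.

Take $O=\partial_\phi\mathcal H_\phi$. First-order perturbation theory shows that $-RO\chi$ is the part of $\partial_\phi\chi$ orthogonal to $\chi$. Hence

$$
\langle\partial_\phi\mathcal H_\phi\rangle_s=\partial_\phi E+\frac1T\left(\partial_s\mathcal A_\phi-\partial_\phi\mathcal A_s\right)+O(T^{-2}),\qquad \mathcal A_\mu=i\langle\chi|\partial_\mu\chi\rangle. \tag{S.10}
$$

The term $\partial_\phi E$ has zero average over $\phi$.

To integrate the curvature, split the sweep at a time $s_*$ where $m=0$, so that $\mathcal H_\phi(s_*)=H_\phi$. By the Corollary, the condition $\langle-|\chi\rangle>0$ fixes a smooth periodic gauge for all $s\le s_*$. Likewise, $\langle+|\chi\rangle>0$ fixes one for all $s\ge s_*$. In these gauges $\mathcal A_\phi$ vanishes at $s=0$ and $s=1$. Stokes' theorem and (S.3) then give

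$$
\int_0^{2\pi}\frac{d\phi}{2\pi}\,D_\phi(T)=\frac1{2\pi}\oint(\mathcal A^--\mathcal A^+)\,d\phi+O(1/T)=\nu+O(1/T). \tag{S.11}
$$

*Removing the average and opening the ring.* Rephasing the counted modes of one half of the ring moves the twist to the opposite cut. This changes $|-\rangle$ only by a phase, leaves $\Sigma$ and $H_{\rm int}$ unchanged, and turns the measured current into the untwisted one.

The twisted ring, the untwisted ring and the open chain now have the same initial state and the same current operator. Their Hamiltonians differ only by a bounded number of terms, located at a distance $L/2-O(1)$ from the measured cut.

The Lieb–Robinson bound for time-dependent even fermionic interactions [23] bounds the commutator of such a term with the evolved current by $Ce^{vt-cL}$. By Duhamel's formula and integration over time, the three displacements differ by at most $C'e^{vT-cL}$. Combining this with (S.11) proves Eq. (6). ∎

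### D: Free wires, the sum rule and the Hubbard dimer

*Free wires.* Uncounted modes contribute a $\phi$-independent factor to $a_-/a_+$. On the counted modes write

$$
h=\begin{pmatrix}0&w\\ w^\dagger&0\end{pmatrix},\qquad w=\mathcal U|w|,
$$

with $\mathcal U$ unitary. Uniqueness of the ground state means that $w$ is invertible.

The occupied orbitals are spanned by the columns of $2^{-1/2}\binom{-\mathcal U}{1}$. Hence $a_+/a_-=\pm\det\mathcal U$, and $\nu$ is the winding of $\det w^\dagger$ with $\phi$.

For a translation-invariant wire, $\det w=\prod_k\det w(k+\phi/L)$. These momenta cover the Brillouin zone exactly once as $\phi$ goes from $0$ to $2\pi$. So $\nu$ is the winding of $\det w(k)^\dagger$. This equals Eq. (1) with $g=-h(k)^{-1}$, which completes the proof of Theorem 1.

*Sum rule.* Since $a_\pm\ne0$, the normalized state $e^{\lambda\Sigma/2}\psi_\phi$ tends to $e^{i\arg a_\pm}|\pm\rangle$ as $\lambda\to\pm\infty$, together with its $\phi$-derivative. Its Berry connection tends to $-\partial_\phi\arg a_\pm$, which proves Eq. (7).

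For free fermions the tilted orbitals are

$$
\frac1{\sqrt{2\cosh\lambda}}\binom{-e^{\lambda/2}\,\mathcal U}{e^{-\lambda/2}} .
$$

They give $\mathcal P(\lambda)=\frac\nu2(1+\tanh\lambda)$, up to an integer.

*Hubbard dimer.* At $J=U_\parallel=0$ the wire consists of decoupled dimers. Take $J'>0$ without loss of generality. The ground-state energy of a dimer is $-\frac12\sqrt{U_\perp^2+16J'^2}$. By the Hellmann–Feynman theorem, the orbitals of energy $\pm J'$ are empty with probabilities $(1\pm\kappa)/2$ for each spin.

Adding a particle to one of these orbitals produces a three-particle eigenstate of energy $\pm J'$. The Green's function between the two sites therefore satisfies

$$
|G_{12}(t)|^2=\frac1{16}\left|(1+\kappa)e^{-iJ't}-(1-\kappa)e^{iJ't}\right|^2
=\frac18\left[1+\kappa^2-(1-\kappa^2)\cos2J't\right].
$$

Each of the four modes of the central cell contributes this amount to $\Delta\mathcal C_d$, with weight $x\Gamma=+1$. Dividing by the value at $\kappa=1$ gives Eq. (8).
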